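\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Levi}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Two theorems on the squeezing function]{Simpler proofs of two theorems of Bharali\\ on the squeezing function}
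\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali's theorem on holomorphic homogeneous regularity concerns bounded domains with $C^1$ boundary whose boundary points are each strongly pseudoconvex or well-convexifiable. We prove it by writing down the required embeddings. At a well-convexifiable point it suffices to maximise one determinant. At a strongly pseudoconvex point we use an explicit map of Joukowski type and H\"ormander's $L^2$ estimate, with no exposing theorem and no Stein neighbourhood basis. We also give a short proof of Bharali's criterion for strong pseudoconvexity in $\C^2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\B$ be the unit ball of $\C^n$. For a bounded domain $D\subset\C^n$, the \emph{squeezing function} of Deng--Guan--Zhang \cite{DGZ12} is the biholomorphic invariant
\[
 s_D(z):=\sup\{r: r\B\subset F(D)\text{ for a holomorphic embedding }F:D\to\B,\ F(z)=0\}.
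\]
One calls $D$ \emph{holomorphic homogeneous regular} when $\inf_Ds_D>0$. Our main purpose is to give a simpler proof of the core result of \cite{B}, which is Theorem~\ref{T:HHR} below. We then do the same for the theorem with the longest proof in that paper, Theorem~\ref{T:one} below. No result of \cite{B} is used.

\subsection{Holomorphic homogeneous regular domains}
The statement requires a definition.

\begin{definition}\label{D:wc}
Let $D\Subset\C^n$ be a domain with $C^1$ boundary. It is \emph{well-convexifiable near} $p\in\partial D$ if there are a biholomorphism $\Psi$ from $D$ onto a bounded domain $\Omega$, having a limit $\xi$ at $p$, and a ball $B$ centred at $\xi$, such that:
\begin{itemize}
\item[(a)] $\Omega\cap B$ is convex and $\partial\Omega\cap B$ is a $C^1$ hypersurface;
\item[(b)] the real tangent hyperplane to $\partial\Omega$ at $\xi$ meets $\overline\Omega$ only at $\xi$;
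\item[(c)] $\partial\Omega\cap B$ is strictly convex.
\end{itemize}
\end{definition}

\begin{theorem}[Bharali, {\cite[Theorem 1.7]{B}}]\label{T:HHR}
A bounded domain $D\subset\C^n$ with $C^1$ boundary is holomorphic homogeneous regular if it is well-convexifiable near every boundary point that is not strongly pseudoconvex.
\end{theorem}

\begin{remark}\label{R:conv}
As in \cite{B}, the boundary is understood to be $C^2$ near a strongly pseudoconvex point. The boundedness of $\Psi(D)$ is not written in \cite[Definition 1.6]{B}, but it is assumed in that paper: the squeezing function, Lemma 3.3 and Proposition 6.1 are all formulated there for bounded domains, and all are applied to $\Psi(D)$. We have made it explicit, and we claim nothing about unbounded images.
\end{remark}

We prove one proposition for each kind of boundary point.

\begin{proposition}\label{P:cvx}
Let $\Omega\Subset\C^n$ be a domain, and let $\xi\in\partial\Omega$ satisfy \textup{(a)} and \textup{(b)} above. Then $s_\Omega(w)\ge 1/(2n+\sqrt n)$ for all $w\in\Omega$ close to $\xi$.
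\end{proposition}

The argument in \cite{B} follows Kim--Zhang \cite{KZ}. It builds an orthogonal frame by $n$ successive minimisations, puts the associated tangent hyperplanes in triangular form, and estimates their coefficients. The most economical version that we know, by Bharali--Nikolov \cite{BN} for convex domains, keeps these steps and gives a bound that is exponentially small in $n$. We replace all three steps by the choice of a maximal determinant, as in the classical proof of Auerbach's lemma. The concluding Cayley transform is the one in \cite{KZ,BN}.

Strongly pseudoconvex points are treated in \cite{B} by asserting that they are spherically extreme, i.e., that they lie on a sphere enclosing $D$. This need not hold, as a thin tube around a circle shows \cite{KZ}. One must first re-embed $D$, and the known theorem is as follows (see \cite[Section 3]{NV} for this formulation).

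\begin{result}[\cite{DFW,DGZ16,KZ}]\label{R:expose}
If $p$ is a strongly pseudoconvex boundary point of $D\Subset\C^n$ and $\overline D$ has a Stein neighbourhood basis, then $s_D(z)\to1$ as $z\to p$.
\end{result}

This rests on the exposing theorem of Diederich--Forn{\ae}ss--Wold \cite{DFW}, whose proof uses approximation by automorphisms of $\C^n$, Mergelyan's theorem and Forstneri\v{c}'s splitting lemma for biholomorphisms. Moreover, Theorem~\ref{T:HHR} does not assume a Stein neighbourhood basis. We therefore avoid Result~\ref{R:expose} and prove the following directly.

\begin{proposition}\label{P:spc}
Let $D\Subset\C^n$ be a pseudoconvex domain with $C^1$ boundary, and let $p\in\partial D$ be strongly pseudoconvex. Then $\liminf_{z\to p}s_D(z)>0$.
\end{proposition}

From \cite{DFW} we borrow the idea of stretching a tiny piece of $D$ while barely moving the rest. Our stretching map is explicit and satisfies a uniform lower Lipschitz bound. For that reason a linear $\dbar$-correction makes it global without destroying injectivity.

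\subsection{Detecting strong pseudoconvexity}
Let $\pi_p$ be the orthogonal projection onto the real tangent space $T_p(\partial D)$. Following \cite{B}, a sequence $z_\nu\to p$ in $D$ has \emph{paraboloidal approach} if $|\pi_p(z_\nu-p)|^2=O(\dist(z_\nu,\partial D))$.

\begin{theorem}[Bharali, {\cite[Theorem 1.3]{B}}]\label{T:one}
Let $D\Subset\C^2$ be a domain whose boundary is $C^\infty$ and Levi-pseudoconvex near a point $p$ of finite type. If $s_D(z_\nu)\to1$ along a sequence with paraboloidal approach to $p$, then $p$ is strongly pseudoconvex.
\end{theorem}

Earlier results of this kind include \cite{JK,N}. Qin \cite{Q} has recently dispensed with finite type for pseudoconvex domains, but he needs the limit along the whole inward normal, so his theorem does not contain this one.

The proof in \cite{B} runs the Bedford--Pinchuk scaling, shows that the limit domain is biholomorphic to the ball, and invokes Oeljeklaus's classification of polynomial models. We use a fixed weighted dilation, and we need neither surjectivity of the limit map nor a classification: Hopf's lemma forces its Jacobian to vanish. Related comparisons of growth exponents appear in \cite{Z,Q}.

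\section{Analytical preliminaries}

We write $|\cdot|$ for the Euclidean norm, $B(a,r)$ for Euclidean balls, and $z=(z_1,z')\in\C\times\C^{n-1}$. The two lemmas of this section are used only for Proposition~\ref{P:spc}. The first introduces the stretching map; square roots are principal.

\begin{lemma}\label{L:J}
On $\Sigma:=\{\re z_1>|z'|^2\}$ define, for $a>0$,
\[
 J_a(z):=z+a\Big(-\frac1{\sqrt{z_1}},\,\frac{z'}{z_1}\Big).
\]
Then $|z-\zeta|\le6\,|J_a(z)-J_a(\zeta)|$ for all $z,\zeta\in\Sigma$.
\end{lemma}

\begin{proof}
Put $s=\sqrt{z_1}$, $t=\sqrt{\zeta_1}$ and $d=J_a(z)-J_a(\zeta)$. We may assume $|t|\le|s|$. Then
\[
 d_1=(1+\lambda)(z_1-\zeta_1),\qquad
 d'=\Big(1+\frac a{z_1}\Big)(z'-\zeta')-\frac{a(z_1-\zeta_1)}{s^2t^2}\,\zeta',
\]
where $\lambda=a/(st(s+t))$. The numbers $s$, $t$, $s+t$ have arguments in $(-\pi/4,\pi/4)$. Hence $|\arg\lambda|<3\pi/4$, and so $\max(1,|\lambda|)\le\sqrt2\,|1+\lambda|$. In particular $|z_1-\zeta_1|\le\sqrt2|d_1|$. Since $|1+a/z_1|\ge1$, $|\zeta'|\le|t|$ and $a/|s^2t|\le2|\lambda|$, we also have
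\[
 |z'-\zeta'|\le|d'|+2|\lambda||z_1-\zeta_1|\le|d'|+2\sqrt2\,|d_1|.
\]
Add the two estimates.
\end{proof}

Let $\|\cdot\|_t$ denote the norm of $L^2(D,e^{-t|z|^2})$.

\begin{result}[H\"ormander, {\cite[Lemma 4.4.1]{H}}]\label{R:H}
Let $D\Subset\C^n$ be pseudoconvex and $t>0$. Every $\dbar$-closed $(0,1)$-form $\alpha$ with $L^2$ coefficients equals $\dbar v$ for some $v$ with $\|v\|_t^2\le(2/t)\|\alpha\|_t^2$.
\end{result}

We need a solution with bounded gradient. For $C^\infty$ boundaries this is provided by Kohn \cite{K}, from whom we take the idea of absorbing errors by making $t$ large. For $C^1$ boundaries we alternate solving with smoothing, in the manner of Nash and Moser.

\begin{lemma}\label{L:dbar}
Let $D\Subset\C^n$ be pseudoconvex with $C^1$ boundary, and let $N=n+2$. Every smooth $\dbar$-closed $(0,1)$-form $\alpha$ on $D$ with coefficients in the Sobolev space $H^N(D)$ equals $\dbar u$ for some $u\in C^1(D)$ with
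\[
 \sup\nolimits_D(|u|+|\nabla u|)\le C_D\|\alpha\|_{H^N(D)}.
\]
\end{lemma}

\begin{proof}
Since $\partial D$ is $C^1$, there are finitely many open sets $U_i$ covering $\overline D$, and balls $B_i$, such that $z+\eps y\in D$ whenever $z\in D\cap U_i$, $y\in B_i$ and $0\le\eps\le1$. (At the boundary, take a small ball about a short inward vector.) Choose $\chi_i\in C_c^\infty(U_i)$ with sum $1$ on $D$. Choose $\phi_i\in C_c^\infty(B_i)$ with $\int P\phi_i=P(0)$ for all real polynomials $P$ of degree less than $N$; this is possible because monomials are linearly independent on $B_i$. Acting coefficientwise on forms, put
\[
 T_ig(z)=\int g(z+\eps y)\phi_i(y)\,dy,\quad
 S_\eps g=\sum_i\chi_iT_ig,\quad R_\eps g=\sum_i(T_ig)\,\dbar\chi_i .
\]
Thus $\dbar S_\eps v=S_\eps\dbar v+R_\eps v$ for functions $v$.

Write $[g]_\eps=\sum_{k=0}^N\eps^k\|\nabla^kg\|_t$. For $t\ge1$ and $0<\eps\le1/t$ we have
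\begin{equation}\label{E:smooth}
 [g-S_\eps g]_\eps\le A\eps^N\|\nabla^Ng\|_t,\qquad [R_\eps v]_\eps\le A\|v\|_t,
\end{equation}
with $A\ge1$ \textbf{independent of $t$ and $\eps$}. Indeed, a shift by $O(1/t)$ changes the weight by a bounded factor, so Minkowski's inequality applies with uniform constants. Taylor's formula and the choice of $\phi_i$ then bound the norm of $\nabla^k(g-T_ig)$ on $D\cap U_i$ by $C\eps^{N-k}\|\nabla^Ng\|_t$, for $k\le N$. Moving derivatives onto $\phi_i$ bounds that of $\nabla^kT_iv$ by $C\eps^{-k}\|v\|_t$. Leibniz's rule now gives \eqref{E:smooth}.

Fix $\theta=1/(4A)$, $t=2\theta^{-2N}$ and $\eps_j=\theta^j/t$. Let $\alpha_0=\alpha$. Given a closed form $\alpha_j$, use Result~\ref{R:H} to solve $\dbar v_j=\alpha_j$ with $\|v_j\|_t\le\theta^N\|\alpha_j\|_t$, and set
\[
 u_j=S_{\eps_{j+1}}v_j,\qquad
 \alpha_{j+1}=\alpha_j-\dbar u_j=(\alpha_j-S_{\eps_{j+1}}\alpha_j)-R_{\eps_{j+1}}v_j .
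\]
The form $\alpha_{j+1}$ is smooth and closed, and \eqref{E:smooth} yields
\[
 [\alpha_{j+1}]_{\eps_{j+1}}\le2A\theta^N[\alpha_j]_{\eps_j}=\tfrac12\theta^{n+1}[\alpha_j]_{\eps_j}.
\]
By the Cauchy--Schwarz inequality, with constants depending only on $D$,
\[
 \sup\nolimits_D(|u_j|+|\nabla u_j|)\le C\eps_{j+1}^{-n-1}\|v_j\|_t\le C'2^{-j}\|\alpha\|_{H^N(D)}.
\]
So $u=\sum u_j$ satisfies the estimate, and $\dbar u=\alpha$ because $\alpha_j\to0$ in $L^2$.
\end{proof}

\section{The proof of Theorem~\ref{T:HHR}}

\begin{proof}[The proof of Proposition~\ref{P:cvx}]
By (b) and connectedness, we may assume that $\xi=0$ and that $\re z_1>0$ on $\overline\Omega\setminus\{0\}$. Let $\mathbf n_q$ be the inward unit normal at $q$. For $q\in\partial\Omega$ close to $0$,
\begin{equation}\label{E:support}
 \re\langle z-q,\mathbf n_q\rangle>0\quad\text{for all }z\in\Omega .
\end{equation}
On $\Omega\cap B$ this is convexity, and on the compact set $\overline\Omega\setminus B$ the left side tends uniformly to $\re z_1>0$ as $q\to0$. By compactness there is thus a $c>0$ such that \eqref{E:support} holds for every $q\in\partial\Omega$ with $\re q_1<2c$.

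Fix $w\in\Omega$ with $\re w_1<c$. Consider the set of complex linear forms
\[
 K=\{\ell:\ \re\ell(z-w)\le1\text{ for all }z\in\Omega\}.
\]
As $\Omega$ is open and bounded, $K$ is a compact neighbourhood of $0$. Choose $\ell_1,\dots,\ell_n\in K$ maximising $|\det(\ell_1,\dots,\ell_n)|$. They form a basis. If $\ell=\sum c_j\ell_j\in K$, then replacing $\ell_j$ by $\ell$ multiplies the determinant by $c_j$, so $|c_j|\le1$. With $L_j(z)=\ell_j(z-w)$, it follows that
\begin{equation}\label{E:auer}
 |\ell(z-w)|<1\quad\text{for all }\ell\in K\text{ and }z\in E:=\{|L_1|+\dots+|L_n|<1\}.
\end{equation}

We claim that $E\subset\Omega$. Otherwise the connected set $E$, which contains $w$, contains a point $q\in\partial\Omega$. Applying \eqref{E:auer} to the form $v\mapsto-v_1/\re w_1$, which lies in $K$, gives $\re q_1<2c$. By \eqref{E:support}, the form $\ell(v)=\langle v,\mathbf n_q\rangle/\re\langle q-w,\mathbf n_q\rangle$ then lies in $K$. But $\re\ell(q-w)=1$, contrary to \eqref{E:auer}.

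The map $F=(L_j/(2-L_j))_{j=1}^n$ embeds $\Omega$ in the unit polydisc, hence in $\sqrt n\,\B$, and $F(w)=0$. Let $|\zeta|<r:=1/(2\sqrt n+1)$. The point at which $L_j=2\zeta_j/(1+\zeta_j)$ for all $j$ lies in $E$, since $2\sqrt n\,r/(1-r)=1$, and $F$ sends it to $\zeta$. Hence $s_\Omega(w)\ge r/\sqrt n$.
\end{proof}

\begin{proof}[The proof of Proposition~\ref{P:spc}]
Let $w_\nu\to p$. It suffices to bound $s_D(w_\nu)$ below along a subsequence. Throughout, $\nu$ is large.

By Narasimhan's lemma, there is a holomorphic chart $\kappa$ at $p$ in which $D$ has a local defining function with positive definite real Hessian. In this chart, let $\delta_\nu$ be the distance from $w_\nu$ to a nearest boundary point. Compose $\kappa$ with a translation and a unitary map to obtain $\kappa_\nu$, sending that boundary point to $(\delta_\nu,0)$ and $w_\nu$ to $(2\delta_\nu,0)$. We may assume that $\kappa_\nu\to\kappa_\infty$. After a fixed dilation of $\kappa$, Taylor's formula gives a ball $U=B(p,4r)$ and a constant $C$ such that, for $z\in U$ and $\zeta=\kappa_\nu(z)-(\delta_\nu,0)$,
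\begin{equation}\label{E:balls}
 \re\zeta_1>C|\zeta|^2\ \Longrightarrow\ z\in D\ \Longrightarrow\ \re\zeta_1>|\zeta|^2 .
\end{equation}
We take $r$ so small that $\kappa$ is bi-Lipschitz on a neighbourhood of $\overline U$.

Let $a_\nu=\eta\sqrt{\delta_\nu}$, with $\eta>0$. By \eqref{E:balls}, $\kappa_\nu(D\cap U)\subset\Sigma\cap\{|z_1|>\delta_\nu\}$, and on this set $|J_{a_\nu}-\id|\le2\eta$. We can therefore fix $\eta$ so small that
\[
 g_\nu:=\kappa_\nu^{-1}\circ J_{a_\nu}\circ\kappa_\nu-\id
\]
is defined on $D\cap U$ and satisfies $|g_\nu|\le r/4$. Outside any fixed neighbourhood of $p$, \eqref{E:balls} keeps the first component of $\kappa_\nu$ away from $0$. So there $g_\nu\to0$ uniformly, as does each of its derivatives.

Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $B(p,3r)$. Apply Lemma~\ref{L:dbar} to the components of $\dbar(\chi g_\nu)=g_\nu\dbar\chi$. We obtain uniformly bounded holomorphic maps
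\[
 F_\nu:=\id+\chi g_\nu-u_\nu:D\to\C^n,\qquad \sup\nolimits_D(|u_\nu|+|\nabla u_\nu|)\to0 .
\]
The following two claims complete the proof.
\smallskip

\noindent\textbf{Claim 1.} \emph{$F_\nu$ is injective.}

The inner distance of a bounded $C^1$ domain is comparable to the Euclidean distance, so the Lipschitz constant of $u_\nu$ tends to $0$. It is thus enough to find $c>0$, independent of $\nu$, such that $G_\nu=\id+\chi g_\nu$ satisfies $|G_\nu(x)-G_\nu(y)|\ge c|x-y|$ on $D$.
\begin{itemize}
\item If $x,y\in B(p,3r)$, this follows from Lemma~\ref{L:J}.
\item If $x,y\notin B(p,2r)$, we may cut $\chi g_\nu$ off near $p$ without changing its values at $x$ and $y$. The resulting map has gradient, hence Lipschitz constant, tending to $0$.
\item In the remaining case $|x-y|\ge r$, while $|\chi g_\nu|\le r/4$.
\end{itemize}
\smallskip

\noindent\textbf{Claim 2.} \emph{$F_\nu(D)$ contains a ball of fixed radius about $F_\nu(w_\nu)$.}

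Put $h_\nu(Z)=\kappa_\nu^{-1}(\delta_\nu Z_1,\sqrt{\delta_\nu}Z')$ on $V=B((2,0),1/2)$. Then $h_\nu(2,0)=w_\nu$, and $h_\nu(V)\subset D\cap B(p,3r)$ by \eqref{E:balls}. The formula for $J_a$ shows that, uniformly on $V$,
\[
 F_\nu\circ h_\nu(Z)\longrightarrow\kappa_\infty^{-1}\big(-\eta/\sqrt{Z_1},\ \eta Z'/Z_1\big).
\]
The limit has non-zero Jacobian at $(2,0)$. The claim follows from Cauchy's estimates and the inverse function theorem.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:HHR}]
We first check that $D$ is pseudoconvex. Each $p\in\partial D$ admits a negative plurisubharmonic function on $D$ that tends to $0$ at $p$. At a well-convexifiable point take $-\re\Psi_1$, with $\Omega$ placed as in the proof of Proposition~\ref{P:cvx}. At a strongly pseudoconvex point, the Levi polynomial $P$ satisfies $\re P\le-c|z-p|^2$ in $D$ near $p$; take $\max(\re P,-\eps)$ for small $\eps$, extended by $-\eps$. Consequently the plurisubharmonic hull of a compact subset of $D$ accumulates at no boundary point, which is pseudoconvexity \cite[Theorem 2.6.7]{H}.

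Proposition~\ref{P:spc}, and Proposition~\ref{P:cvx} together with $s_D=s_\Omega\circ\Psi$, now show that $s_D$ has positive lower limit at every boundary point. Since also $s_D(z)\ge\dist(z,\partial D)/\operatorname{diam}D$, the compactness of $\overline D$ gives $\inf_Ds_D>0$.
\end{proof}

\section{The proof of Theorem~\ref{T:one}}

Suppose that $p$ is weakly pseudoconvex, so that its type is $2m$ with $m\ge2$. We use the usual normal coordinates $x=(z,w)$, with $v=\im w$, on a neighbourhood $U$ of $p=0$. In them $D\cap U=\{\rho<0\}$, where $\rho=\re w+h(z,v)$ and the Taylor polynomial of $h$ of degree $2m$ has no monomials $z^jv^k$ or $\bar z^jv^k$ with $j,k\ge0$. (These are removed, degree by degree, by substitutions $w\mapsto w+cz^jw^k$.) Thus
\begin{equation}\label{E:h}
 h(z,v)=h(z,0)+vR(z)+v^2S(z,v),\qquad h(z,0)=\psi(z)+O(|z|^{2m+1}).
\end{equation}
Here $R$ and $S$ are smooth, $S(0,0)=0$, and $\psi$ is a subharmonic, non-harmonic, homogeneous polynomial of degree $2m$.

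The two parts of the next lemma go back to Bedford--Pinchuk \cite{BP} and Diederich--Forn{\ae}ss \cite{DF} respectively. We include their short proofs.

\begin{lemma}\label{L:local}
\textup{(a)} $R(z)=O(|z|^{m+1})$.

\textup{(b)} Let $\beta=9/10$. For $K$ large and $U$ small, $\varphi=-(-\rho\, e^{-K|x|^2})^\beta$ is plurisubharmonic on $D\cap U$.
\end{lemma}

\begin{proof}
The level sets of $\rho$ are translates of one another, hence Levi-pseudoconvex. So the complex Hessian satisfies
\begin{equation}\label{E:levi}
 \Levi\rho(X)\ge-C|X||\partial\rho(X)|;\quad\text{in particular,}\quad h_{z\bar z}\ge-C|h_z| .
\end{equation}

(a) Suppose that the lowest homogeneous part $R_k$ of $R$ has degree $k\le m$. It is not harmonic, so $k\ge2$ and $c:=(R_k)_{z\bar z}(\zeta)\ne0$ for some $\zeta$. At $(z,v)=(t\zeta,\pm t^{k-1})$ we have $h_{z\bar z}=\pm ct^{2k-3}+O(t^{2k-2})$ and $h_z=O(t^{2k-2})$. For one of the signs this contradicts \eqref{E:levi} as $t\searrow0$.

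(b) Write $\varphi=-e^{-\beta\tau}$ with $\tau=K|x|^2-\log(-\rho)$. We need $\Levi\tau\ge\beta|\partial\tau|^2$. Let $|X|=1$ and $b=|\partial\rho(X)/\rho|$. Then $\Levi\tau(X)\ge b^2-Cb+K$ and $|\partial\tau(X)|\le b+K|x|$. Choose $K$ such that $b^2-Cb+K\ge\beta(b+1)^2$ for all $b$, and then $U$ such that $K|x|\le1$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:one}]
Choose embeddings $F_\nu:D\to\B$ with $F_\nu(z_\nu)=0$ and $F_\nu(D)\supset r_\nu\B$, where $r_\nu\to1$. Let $G$ be any normal limit of the bounded maps $F_\nu^{-1}$. Near $0$, the function $\varphi\circ G\le0$ is plurisubharmonic and vanishes at $0$. So $G$ maps a neighbourhood of $0$ into $\partial D$, and finite type forces $G\equiv p$. After decreasing $r_\nu$, still with $r_\nu\to1$, we thus have $F_\nu(D\cap U)\supset r_\nu\B$.

Let $\eps_\nu=-\rho(z_\nu)$, which is comparable to $\dist(z_\nu,\partial D)$. Paraboloidal approach gives $|z_\nu-p|=O(\sqrt{\eps_\nu})$, a condition independent of coordinates. With $v_\nu$ the $v$-coordinate of $z_\nu$, put
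\[
 \Lambda_\nu(Z,W)=(\eps_\nu^{1/(2m)}Z,\ iv_\nu+\eps_\nu W),\qquad D_\nu=\Lambda_\nu^{-1}(D\cap U).
\]
By \eqref{E:h} and Lemma~\ref{L:local}(a), $\eps_\nu^{-1}\rho\circ\Lambda_\nu\to\rho_\infty:=\re W+\psi(Z)$ locally uniformly. The derivatives of order $2m+1$ tend to $0$, so by interpolation the convergence is also locally $C^2$. Moreover $\Lambda_\nu^{-1}(z_\nu)\to(0,-1)$, as $m\ge2$.

Each compact subset of the domain $M=\{\rho_\infty<0\}$ eventually lies in $D_\nu$. On it, the plurisubharmonic functions $\varphi_\nu=\eps_\nu^{-\beta}\varphi\circ\Lambda_\nu$ converge in $C^2$ to $\varphi_\infty=-(-\rho_\infty)^\beta$. Along a subsequence, the embeddings $f_\nu=F_\nu\circ\Lambda_\nu$ of $D_\nu$ converge to a holomorphic map $f$ on $M$. Since $f(0,-1)=0$, we have $f(M)\subset\B$.
\smallskip

\noindent\textbf{Claim 1.} \emph{$\det f'$ has no zeros in $M$.}

As in \cite{B}, this rests on an idea of Sibony \cite{S}. Choose a small ball $V\Subset M$, with centre $q$, such that $\Delta\psi>0$ on $\overline V$. There $\varphi_\infty$ is strictly plurisubharmonic. Take $\chi\in C_c^\infty(V)$ with $\chi\ge0$ and $\chi=1$ near $q$. For a fixed large $A$ and all large $\nu$, the function
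\[
 \sigma_\nu=\chi\log|\cdot-q|+A\varphi_\nu
\]
is negative and plurisubharmonic on $D_\nu$. Let $r=(1-|f(q)|)/2$. For a unit vector $X$, put $\gamma(\lambda)=f_\nu^{-1}(f_\nu(q)+\lambda X)$, $|\lambda|<r$. The maximum principle gives $\sigma_\nu(\gamma(\lambda))\le\log(|\lambda|/r)$. Letting $\lambda\to0$, we get
\[
 r\,|f_\nu'(q)^{-1}X|\le e^{-A\varphi_\nu(q)}=O(1).
\]
So $\det f'(q)\ne0$, and Hurwitz's theorem proves the claim.
\smallskip

\noindent\textbf{Claim 2.} \emph{$1-|f|\le C(-\rho_\infty)^\beta$ on $M$.}

By Claim 1, the sets $f_\nu(V)$ contain a fixed ball about $f(q)$. The functions $\varphi_\nu\circ f_\nu^{-1}$ are negative and subharmonic on $r_\nu\B$, and they lie below a fixed negative constant on that ball. Hopf's lemma gives $\varphi_\nu\circ f_\nu^{-1}(\zeta)\le-c(r_\nu-|\zeta|)$ on $r_\nu\B$, with $c>0$ independent of $\nu$. Put $\zeta=f_\nu(x)$ for $x\in M$, and let $\nu\to\infty$. This proves the claim.
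\smallskip

Now let $\re W=-t$ with $0<t<1$. The domain $M$ contains the polydisc centred at $(0,W)$ with radii $c't^{1/(2m)}$ and $t/2$, where $c'>0$ depends only on $\psi$. Compose $f$ with an automorphism of $\B$ sending $a=f(0,W)$ to $0$; the Jacobian of that automorphism at $a$ has modulus $(1-|a|^2)^{-3/2}$. Cauchy's estimates and Claim 2 give
\[
 |\det f'(0,W)|\le C\,\frac{(1-|a|^2)^{3/2}}{t^{1+1/(2m)}}\le C'\,t^{\frac{27}{20}-1-\frac1{2m}}\le C'\,t^{1/10}.
\]
So the holomorphic function $\det f'(0,\cdot)$ on the left half-plane tends to $0$ along the whole imaginary axis. By reflection it vanishes identically, which contradicts Claim 1.
\end{proof}

\section{A question on the squeezing function}

The boundedness of $\Psi(D)$, discussed in Remark~\ref{R:conv}, is what lets the tangent hyperplanes near $\xi$ support the whole domain in \eqref{E:support}. Neither the argument above nor that of \cite{B} addresses the following.

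\begin{question}
Does Theorem~\ref{T:HHR} remain true if the domains $\Psi(D)$ in Definition~\ref{D:wc} are allowed to be unbounded?
\end{question}

\end{document}
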